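\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\title[An elementary comparison of the Green functions]
{An elementary proof of the comparison between the real and the complex
Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of N. Nikolov and P.J. Thomas on the
ratio of the pluricomplex and the classical Green functions of a locally
$\C$-convexifiable domain of finite type. It uses linear fractional
functions and the maximum principle, and needs neither Lempert's theorem
nor the Diederich--Forn{\ae}ss support functions. It also gives their sharp
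estimates for the pluricomplex Green function and the Kobayashi distance.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Green functions.}
Let $D$ be a bounded domain in $\C^n$, $n\ge2$. We write $G_D(\cdot,w)$ for
the negative Green function of the Laplacian of $D\subset\R^{2n}$ with pole
$w$. The \emph{pluricomplex Green function} $g_D(\cdot,w)$ is the largest
negative plurisubharmonic function on $D$ which is at most
$\log|\cdot-w|+O(1)$ near $w$ (see e.g. \cite{JP}).

The ratio $g_D/G_D$ was estimated by M. Carlehed \cite{Ca} for strictly
pseudoconvex domains, by B.-Y. Chen \cite{Ch} for locally convexifiable
domains of finite type, and by N. Nikolov and P.J. Thomas \cite{NT} for
locally $\C$-convexifiable ones. Theorems \ref{ratio}, \ref{growth} and
\ref{koba} below are those of \cite{NT}; our contribution is their proof.

\subsection{Domains in $\C^n$.}
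A domain is \emph{$\C$-convex} if its non-empty slices by complex lines are
connected and simply connected. We use only one property of such a domain:
each of its boundary points lies on a complex hyperplane which misses the
domain (see \cite[Chapter 2]{APS}).

We call $D$ \emph{locally $\C$-convexifiable} if every $p\in\partial D$ has
a neighborhood $U$ and a holomorphic embedding $\Phi:U\to\C^n$ for which
$\Phi(D\cap U)$ is a $\C$-convex domain. The \emph{type} of a smooth domain
is the supremum of the orders of contact of complex curves with its
boundary. It is invariant under local holomorphic changes of variables.

\subsection{Notations.}
We put $R:=\diam D$ and $D(a,r):=D\cap B(a,r)$, where $B(a,r)$ is the open
ball. The distance to $\partial D$ is denoted by $\delta$. The type is
$\mu:=2m$. The letters $c,C$ and the signs $\lesssim,\gtrsim,\asymp$
involve positive constants which depend only on $D$ and may change from
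line to line. As in \cite{NT}, $\tilde g_D:=\tanh^{-1}e^{g_D}$.

\subsection{The ratio of the Green functions.}

\begin{theorem}\label{ratio}
If $D\subset\C^n$ is bounded, smooth, locally $\C$-convexifiable and of
type $2m$, then
$$
\frac{g_D(z,w)}{G_D(z,w)}\lesssim|z-w|^{2(n-2m)},\quad z,w\in D,\ z\ne w.
$$
\end{theorem}

The exponent cannot be improved \cite{NT}. On the real side we need, like
\cite{NT}, the following classical estimate. It holds in every bounded
$\mathcal C^{1,1}$-smooth domain of $\R^{2n}$ (see \cite{Zh},
\cite[(7)]{Sw}):
\begin{equation}\label{real}
-G_D(z,w)\gtrsim\min\Bigl\{\frac1{|z-w|^{2n-2}},
\frac{\delta(z)\delta(w)}{|z-w|^{2n}}\Bigr\}.
\end{equation}
On the complex side we prove three inequalities.

\begin{proposition}\label{three}
Let $D$ be as in Theorem \ref{ratio}. For $z\ne w$ in $D$,
\begin{align}
-g_D(z,w)&\lesssim\delta(w)\,|z-w|^{-\mu},\label{pole}\\
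-g_D(z,w)&\lesssim\delta(z)\delta(w)\,|z-w|^{-2\mu},\label{both}\\
-g_D(z,w)&\lesssim\delta(z)\,|z-w|^{-\mu}.\label{argu}
\end{align}
\end{proposition}

Theorem \ref{ratio} follows at once from \eqref{real} and \eqref{both}.
The other two inequalities enter the sharp form of the estimate.

\begin{theorem}\label{growth}
Let $D$ be as in Theorem \ref{ratio}. For some $c>0$ and all $z,w\in D$,
\begin{equation}\label{sharp}
\tilde g_D(z,w)\ge m\log\left[
\Bigl(1+c\frac{|z-w|}{\delta(z)^{1/2m}}\Bigr)
\Bigl(1+c\frac{|z-w|}{\delta(w)^{1/2m}}\Bigr)\right].
\end{equation}
\end{theorem}

\subsection{Functions with positive real part.}
The proof in \cite{NT} starts from the Kobayashi distance. This is
estimated with the support functions of Diederich and Forn{\ae}ss \cite{DF}
and the localization theorem of Forstneri\v c and Rosay \cite{FR}.
Lempert's theorem \cite{Le}, as extended by Jacquet \cite{Ja}, transfers
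the estimate to a local Green function. Constructions from \cite{Co} and
\cite{Ch} then lead to $g_D$.

The functions of \cite{DF} are delicate, because they must peak to the
optimal order in every real direction. The following functions need not
peak at all. In local coordinates they are linear fractional.

\begin{proposition}\label{functions}
Let $D$ be as in Theorem \ref{ratio}. There is $r_0\in(0,R/4)$ such that
one can attach to each $a\in D$ holomorphic functions $h_0,\dots,h_n$ on
$D(a,3r_0)$ which have positive real parts and satisfy there
\begin{gather}
\Re h_0\ge\delta,\qquad |h_0(a)|\lesssim\delta(a),\label{normal}\\
\max_{1\le j\le n}\Bigl|\frac{h_j(x)}{h_j(a)}-1\Bigr|
\gtrsim\frac{|x-a|}{\delta(a)^{1/\mu}}.\label{tangent}
\end{gather}
\end{proposition}

The main observation is that these functions suffice. By \eqref{tangent},
if $\delta(x)\ll s^\mu$, then $-g_D(x,w)$ is at most a small fraction of
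its supremum over $D\cap\partial B(x,s)$. Two uses of this fact give
\eqref{pole} and \eqref{both}. They are modeled on Domar's argument
\cite{Do} and on the box argument of Bass and Burdzy \cite{BB}, both
familiar from the boundary Harnack principle (see \cite{Ai}).

\subsection{The Kobayashi distance.}
Let $\kappa_D$ be the Kobayashi--Royden metric of $D$. The Kobayashi
distance $\tilde k_D(z,w)$ is the infimum of the $\kappa_D$-lengths of the
$\mathcal C^1$ curves from $z$ to $w$. In our approach its estimate comes
last, and the preceding results do not depend on it.

\begin{theorem}\label{koba}
Theorem \ref{growth} remains true with $\tilde k_D$ in place of
$\tilde g_D$.
\end{theorem}

Propositions \ref{functions} and \ref{three} are proved in Sections
\ref{secfun} and \ref{secthree}, Theorems \ref{ratio} and \ref{growth} in
Section \ref{secmain}, and Theorem \ref{koba} in Section \ref{seckoba}.

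\section{Proof of Proposition \ref{functions}}\label{secfun}

We first work in a chart. Let $\Omega=\Phi(D\cap U)$ be $\C$-convex, with
the given boundary point sent to $0$. Let $\rho$ be a smooth defining
function of $\Omega$ near $0$, $\nu$ the inner unit normal, and $d$ the
distance to $\partial\Omega$. For $q\in\partial\Omega$ near $0$, put
$$
\ell_q(x):=\langle x-q,\nu(q)\rangle,
$$
where $\langle\cdot,\cdot\rangle$ is the Hermitian product. A complex
hyperplane through $q$ which misses $\Omega$ must be the complex tangent
hyperplane $\{\ell_q=0\}$. Hence $|\ell_q|\ge d$ on $\Omega$.

If $\Omega$ is convex, then even $\Re\ell_q\ge d$. In general this can be
restored, up to a constant, by dividing by an affine function. (An affine
correction factor also appears in \cite{DF}.)

\begin{lemma}\label{support}
There is a ball $V=B(0,\eta)$ such that for each $q\in V\cap\partial\Omega$
some complex affine function $N_q$ satisfies $|N_q-1|\le1/2$ on $V$, and
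$f_q:=\ell_q/N_q$ satisfies $\Re f_q\ge d/5$ on $\Omega\cap V$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on the small number $\eta$. The
vector field $-i\nu$ is tangent to $\partial\Omega$; let $q_t$ be its
integral curve with $q_0=q$. For $x\in V$ and $|t|\le4\eta$, put
$\phi(t):=\ell_{q_t}(x)$. Then $|x-q_t|\le6\eta$ and
$$
\phi'(t)=i+\Bigl\langle x-q_t,\frac{d}{dt}\nu(q_t)\Bigr\rangle=i+O(\eta),
\qquad\phi''(t)=O(1).
$$
In particular $A:=-i\phi'(0)$ is a complex affine function of $x$, and
$A=1+O(\eta)$. Write $\ell:=\ell_q(x)=\phi(0)$. Since $\Im\phi'\ge1/2$,
there is a $t$ with $|t|\le2|\ell|\le4\eta$ for which $\phi(t)$ is real.

Now let $x\in\Omega\cap V$. The point $x-\phi(t)\nu(q_t)$ is a zero of
$\ell_{q_t}$, so it is not in $\Omega$. But $\rho$ decreases in the
direction $\nu(q_t)$ throughout $B(0,7\eta)$. Therefore $\phi(t)>0$, and so
$\phi(t)=|\ell_{q_t}(x)|\ge d(x)$.

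By Taylor's formula, $\phi(t)=\ell+itA+O(|\ell|^2)$. Multiply by $\bar A$
and take real parts. For some constant $K>0$ we get
$$
d(x)/2\le\phi(t)\Re A\le\Re(\ell\bar A)+K|\ell|^2
=\Re\bigl(\ell\,\overline{(A+K\ell)}\bigr).
$$
Take $N_q:=A+K\ell_q=1+O(\eta)$, and divide by $|N_q|^2\le9/4$.
\end{proof}

If $|a|<\eta/2$, $a\in\Omega$, and $p$ is a point of $\partial\Omega$
nearest to $a$, then $p\in V$ and $h_0:=5f_p$ satisfies
\begin{equation}\label{hzero}
\Re h_0\ge d\ \text{ on }\Omega\cap V,\qquad|h_0(a)|\le10\,d(a).
\end{equation}

The type enters only through the next lemma. It is known (see
\cite[Propositions 4 and 6]{NPZ}), and \eqref{hzero} gives a quick proof.

\begin{lemma}\label{discs}
If $a\in\Omega$ is close enough to $0$, then every complex line through $a$
contains a point $q\in V\cap\partial\Omega$ with
$|q-a|\lesssim d(a)^{1/\mu}$.
\end{lemma}

\begin{proof}
For a unit vector $X$, let $P_{a,X}$ be the Taylor polynomial of order
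$\mu$, in $\lambda$ and $\bar\lambda$, of $\rho(a+\lambda X)$ at
$\lambda=0$. The type is at most $\mu$, so $P_{0,X}\not\equiv0$ for every
$X$. By compactness, for $a$ near $0$ each $P_{a,X}$ has a coefficient of
modulus at least $c$. All norms on polynomials of degree at most $\mu$ are
equivalent, so $\max_{|\lambda|\le1}|P_{a,X}(s\lambda)|\gtrsim s^\mu$ for
$s\le1$. The Taylor remainder is uniformly $o(s^\mu)$. Hence there is
$s_0\in(0,\eta/4)$ with
$$
\max_{|\lambda|\le s}|\rho(a+\lambda X)|\gtrsim s^\mu,\quad 0<s\le s_0.
$$
Suppose that the disc $\{a+\lambda X:|\lambda|<2s\}$ lies in $\Omega$,
where $s\le s_0$. By \eqref{hzero} and Harnack's inequality, on the
concentric disc of radius $s$ we have
$|\rho|\lesssim d\le\Re h_0\le30\,d(a)$. Thus $s^\mu\le Cd(a)$. For $a$
close to $0$ the value $s=(2Cd(a))^{1/\mu}$ is at most $s_0$, so the
corresponding disc meets $\partial\Omega$.
\end{proof}

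\begin{proof}[Proof of Proposition \ref{functions}]
Fix $a\in\Omega$ close to $0$. For $q\in V\cap\partial\Omega$, the affine
function $\ell_q/\ell_q(a)-N_q/N_q(a)$ vanishes at $a$. So it has the form
$L_q(x-a)$ with $L_q$ complex linear, and
\begin{equation}\label{linear}
\Bigl|\frac{f_q(x)}{f_q(a)}-1\Bigr|
=\Bigl|\frac{N_q(a)}{N_q(x)}\Bigr|\,|L_q(x-a)|\asymp|L_q(x-a)|,
\quad x\in V.
\end{equation}
Taking $x=q$ gives $|L_q(q-a)|\asymp1$. By Lemma \ref{discs},
$$
\sup\nolimits_q|L_q(X)|\gtrsim|X|\,d(a)^{-1/\mu},\quad X\in\C^n.
$$
Thus the forms $L_q$ span the dual of $\C^n$; for fixed $a$ they are
bounded. As in Auerbach's lemma, choose $q_1,\dots,q_n$ so that
$|\det(L_{q_1},\dots,L_{q_n})|$ exceeds half of its supremum. By Cramer's
rule, every $L_q$ is a combination of the $L_{q_j}$ with coefficients of
modulus at most $2$. Hence
$\max_j|L_{q_j}(X)|\gtrsim|X|\,d(a)^{-1/\mu}$. By \eqref{hzero} and
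\eqref{linear}, the functions $h_0$ and $h_j:=f_{q_j}$ satisfy
\eqref{normal} and \eqref{tangent} on $\Omega\cap V$, with $d$ in place of
$\delta$.

We return to $D$. On a small ball $B(p,r)$ around $p=\Phi^{-1}(0)$, the map
$\Phi$ is bi-Lipschitz and $d\circ\Phi\asymp\delta$. Composing with $\Phi$,
and multiplying $h_0$ by a constant, we obtain the required functions on
$D(p,r)$ for every $a\in D(p,r)$. Cover $\partial D$ by finitely many balls
$B(p,r/2)$, and take $r_0<R/4$ smaller than each $r/6$. The points $a\in D$
outside these balls form a compact set. For them take $h_0:=R$ and
$h_j(x):=R+x_j-a_j$.
\end{proof}

\section{Proof of Proposition \ref{three}}\label{secthree}

Fix $w\in D$ and put $u:=-g_D(\cdot,w)$. The definition of $g_D$ gives
\begin{equation}\label{trivial}
0\le u(x)\le\log\frac{R}{|x-w|}.
\end{equation}
It also gives the usual \emph{comparison principle}. Let $W\subset D$ be
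open, $w\notin\partial W$. Let $v\le0$ be plurisubharmonic on $W$, with
$v\le\log|\cdot-w|+O(1)$ near $w$ if $w\in W$. If
$\limsup_{y\to x}v(y)\le-u(x)$ for all $x\in D\cap\partial W$, then
$v\le-u$ on $W$. Indeed, $\max\{v,-u\}$, extended by $-u$ outside $W$, is a
competitor for $g_D(\cdot,w)$.

Our first lemma is a local version of B{\l}ocki's comparison with a
half-plane \cite[Theorem 5.4]{Bl}. Put
$$
b:=\sup\{u(x):x\in D,\ |x-w|\ge2r_0\}\le\log(R/2r_0).
$$

\begin{lemma}\label{half}
Let $x\in D$ and $0<|x-w|\le r_0$. Then
\begin{gather}
u(x)\le b+\log\Bigl(1+C\,\frac{\min\{\delta(x),\delta(w)\}^{1/\mu}}{|x-w|}
\Bigr),\label{near}\\
u(x)\le b+C\,\frac{\delta(w)}{\delta(x)}\quad\text{if }\
\delta(x)\ge C\delta(w).\label{deep}
\end{gather}
\end{lemma}

\begin{proof}
Let $h$ be holomorphic with $\Re h>0$ on $W=D(w,2r_0)$. The comparison
principle with $v=\log\bigl|(h-h(w))/(h+\overline{h(w)})\bigr|-b$ gives
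$$
u(x)\le b+\log\Bigl(1+\frac{2\min\{|h(x)|,|h(w)|\}}{|h(x)-h(w)|}\Bigr).
$$
For \eqref{near}, use \eqref{tangent} for the functions attached to $w$ and
for those attached to $x$; all are defined on $W$. For \eqref{deep}, use
the function $h_0$ attached to $w$: if $\delta(x)\ge2|h_0(w)|$, then
$|h_0(x)-h_0(w)|\ge\delta(x)/2$.
\end{proof}

The second lemma takes the place of peak functions. Put
$\sigma:=2^{-\mu-1}$.

\begin{lemma}\label{decay}
There is $\eps>0$, depending only on $D$, with the following property. Let
$x\in D$, $0<s\le r_0$, $s<|x-w|$ and $\delta(x)\le\eps s^\mu$. Let $M\ge0$
be a constant and $H\ge0$ a pluriharmonic function near
$D\cap\overline B(x,s)$. If $u\le M+H$ on $D\cap\partial B(x,s)$, then
$u(x)\le\sigma M+H(x)$.
\end{lemma}

\begin{proof}
With the functions attached to $x$, put
$$
F:=\frac1n\sum_{j=1}^n\Re\sqrt{h_j/|h_j(x)|}.
$$
Then $F$ is pluriharmonic and $F(x)\le1$. Since
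$\Re\sqrt\zeta\ge\sqrt{|\zeta|/2}$ for $\Re\zeta>0$, all terms are
positive, and by \eqref{tangent} we have $F\ge1/\sigma$ on
$D\cap\partial B(x,s)$ once $\eps$ is small. Apply the comparison principle
to $v=-\sigma MF-H$ on $D(x,s)$.
\end{proof}

\begin{proof}[Proof of \eqref{pole}]
Let
$$
Q:=\sup\{u(x)|x-w|^\mu:x\in D,\ 0<|x-w|\le r_0\},
$$
which is finite by \eqref{trivial}. The comparison principle on
$D\setminus\overline B(w,r_0)$ gives
$$
u(x)\le\frac{Q}{r_0^\mu}\cdot\frac{\log(R/|x-w|)}{\log(R/r_0)},
\quad|x-w|\ge r_0.
$$
With $\theta:=\log(R/2r_0)/\log(R/r_0)\in(1/2,1)$, it follows that
\begin{equation}\label{Q}
u\le\frac{Q}{\min\{|\cdot-w|,r_0\}^{\mu}}\ \text{ on }D\setminus\{w\},
\qquad b\le\frac{\theta Q}{r_0^\mu}.
\end{equation}
Let $x\in D$ and $0<r:=|x-w|\le r_0$.

{\bf Case 1.} $\delta(x)\le\eps(r/2)^\mu$.

By \eqref{Q}, Lemma \ref{decay} applies with $s=r/2$, $M=Q(2/r)^\mu$ and
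$H=0$. It gives $u(x)r^\mu\le Q/2$.

{\bf Case 2.} $\delta(x)>\eps(r/2)^\mu$.

We claim that $u(x)\le b+C\delta(w)/r^\mu$. This is clear when \eqref{deep}
applies. Otherwise $r^\mu\lesssim\delta(x)\lesssim\delta(w)$, so
$\delta(w)^{1/\mu}/r\lesssim\delta(w)/r^\mu$, and the claim follows from
\eqref{near}. By \eqref{Q}, $u(x)r^\mu\le\theta Q+C\delta(w)$.

The two cases give $Q\le\theta Q+C\delta(w)$, that is,
$Q\lesssim\delta(w)$. Since $\min\{|z-w|,r_0\}\asymp|z-w|$, \eqref{pole}
follows from \eqref{Q}.
\end{proof}

It remains to gain the factor $\delta(z)$.

\begin{lemma}\label{box}
Let $z\in D\setminus\{w\}$ and $s:=\min\{|z-w|/2,r_0\}$. If
$u\le M(1+\delta/s^\mu)$ on $D\cap\overline B(z,s)$ for a constant $M$,
then $u(z)\lesssim M\delta(z)/|z-w|^\mu$.
\end{lemma}

\begin{proof}
Let $H:=\Re h_0\ge\delta$, where $h_0$ is attached to $z$. Put
$$
s_j:=2^{-j}s,\qquad A_0:=\frac M{s^\mu},\qquad
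A_{j+1}:=A_j+\frac{\sigma^jM}{\eps s_{j+1}^\mu}
=A_j+\frac{2^{\mu-j}M}{\eps s^\mu}.
$$
We show by induction that
$$
u\le\sigma^jM+A_jH\quad\text{on }D\cap\overline B(z,s_j).
$$
For $j=0$ this follows from the hypothesis. Assume it for $j$, and let
$x\in D\cap\overline B(z,s_{j+1})$. If $\delta(x)\le\eps s_{j+1}^\mu$, then
Lemma \ref{decay} on $\overline B(x,s_{j+1})\subset\overline B(z,s_j)$
gives $u(x)\le\sigma^{j+1}M+A_jH(x)$. Otherwise $H(x)>\eps s_{j+1}^\mu$, so
$u(x)\le\sigma^jM+A_jH(x)\le A_{j+1}H(x)$. This completes the induction.

Now evaluate at $z$ and let $j\to\infty$, using $A_j\lesssim M/s^\mu$,
$H(z)\lesssim\delta(z)$ and $s\asymp|z-w|$.
\end{proof}

\begin{proof}[Proofs of \eqref{both} and \eqref{argu}]
On $\overline B(z,s)$ we have $|\cdot-w|\ge|z-w|/2$. By \eqref{pole}, Lemma
\ref{box} applies with $M=C\delta(w)/|z-w|^\mu$, and gives \eqref{both}.

Next, \eqref{near} for $|x-w|\le r_0$ and \eqref{trivial} for $|x-w|>r_0$
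yield
\begin{equation}\label{diag}
e^{u(x)}\lesssim1+\frac{\min\{\delta(x),\delta(w)\}^{1/\mu}}{|x-w|},
\quad x\in D\setminus\{w\}.
\end{equation}
So Lemma \ref{box} also applies with $M=C$, and gives \eqref{argu}.
\end{proof}

\section{Proofs of Theorems \ref{ratio} and \ref{growth}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{ratio}]
Let $r:=|z-w|$. By \eqref{trivial}, $-g_D(z,w)\le(R/r)^{2\mu-2}$. Together
with \eqref{both} and \eqref{real}, this gives
$$
-g_D(z,w)\lesssim r^{2n-2\mu}\min\Bigl\{\frac1{r^{2n-2}},
\frac{\delta(z)\delta(w)}{r^{2n}}\Bigr\}
\lesssim-r^{2(n-2m)}G_D(z,w).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $z\ne w$, $u:=-g_D(z,w)$, and
$$
\alpha:=\frac{|z-w|}{\delta(z)^{1/\mu}},\quad
\beta:=\frac{|z-w|}{\delta(w)^{1/\mu}},\quad
T:=\max\{\alpha,\beta,\alpha^\mu,\beta^\mu,(\alpha\beta)^\mu\}.
$$
If $\alpha,\beta\le1$, then $T=\max\{\alpha,\beta\}$, and $e^u\lesssim1/T$
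by \eqref{diag}. Otherwise
$T=\max\{\alpha^\mu,\beta^\mu,(\alpha\beta)^\mu\}>1$, and $u\lesssim1/T$ by
Proposition \ref{three}. In both cases $e^u-1\lesssim1/T$.

Every non-constant monomial $\alpha^i\beta^j$ with $i,j\le\mu$ is at most
$T$. Hence, for small $c$,
$$
\bigl[(1+c\alpha)(1+c\beta)\bigr]^\mu\le1+4^\mu cT\le1+\frac2{e^u-1}
=e^{2\tilde g_D(z,w)}.\qedhere
$$
\end{proof}

\noindent{\it Remark.}
A boundary of class $\mathcal C^{2m}$ is enough for all the results. Lemma
\ref{discs} uses $2m$ derivatives and Lemma \ref{support} uses three. If
$m=1$, then $D$ is strictly pseudoconvex, so $\Omega$ may be taken convex,
and Lemma \ref{support} holds with $N_q=1$.

\section{Proof of Theorem \ref{koba}}\label{seckoba}

Let $\varphi:\D\to D$ be a holomorphic disc with $\varphi(0)=x$. Then
$g_D(\varphi(\lambda),x)\le\log|\lambda|$, while \eqref{pole} gives
$g_D(\cdot,x)\ge-C\delta(x)$ outside $B(x,r_0)$. So $\varphi$ maps
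$\{|\lambda|<e^{-C\delta(x)}\}$ into $D(x,r_0)$. By the Schwarz lemma,
every holomorphic $h$ with $\Re h>0$ on $D(x,r_0)$ satisfies
\begin{equation}\label{schwarz}
|h'(x)X|\le2\bigl(1+C_1\delta(x)\bigr)\Re h(x)\,\kappa_D(x;X),
\end{equation}
where $C_1$ depends only on $D$. This is a localization of the same kind as
in \cite{FR}. Applying it to the functions attached to $x$, and
differentiating \eqref{tangent} at $x$, we get
\begin{equation}\label{metric}
|X|\lesssim\delta(x)^{1/\mu}\kappa_D(x;X).
\end{equation}

Let $\gamma:[0,1]\to D$ be a $\mathcal C^1$ curve from $z$ to $w$, and let
$L(t)$ be the $\kappa_D$-length of $\gamma|_{[0,t]}$. Let $t_0$ be the
first time at which $|\gamma-z|=\min\{|z-w|,r_0\}$. On $[0,t_0]$ put
$H:=\Re h_0\circ\gamma\ge\delta\circ\gamma$, where $h_0$ is attached to
$z$. By \eqref{schwarz}, $H'\le2H(1+C_1H)L'$ almost everywhere. Integrating,
$$
\delta\circ\gamma\lesssim\frac{H}{1+C_1H}\le H(0)e^{2L}
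\lesssim\delta(z)e^{2L}.
$$
Now \eqref{metric} gives $|\gamma'|\lesssim\delta(z)^{1/\mu}e^{L/m}L'$, and
a second integration gives
$$
|z-w|\lesssim|\gamma(t_0)-z|\lesssim\delta(z)^{1/\mu}\bigl(e^{L(1)/m}-1\bigr).
$$
Thus $L(1)\ge m\log\bigl(1+c|z-w|/\delta(z)^{1/\mu}\bigr)$.

We conclude as in \cite{NT}. Cut $\gamma$ at a point equidistant from $z$
and $w$, hence at distance at least $|z-w|/2$ from both. Apply the last
inequality to the two pieces, starting from $z$ and from $w$ respectively,
and add.\qed

\end{document}
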